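# A dimension-free diffusion approximation for random walk Metropolis, with exact spectral gap asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bédard proved that one coordinate of the random walk Metropolis (RWM) chain converges weakly to a Langevin diffusion when the target is a product of rescaled copies of one density. We approximate the whole chain by an explicit diffusion, in operator norm, uniformly in time and with a dimension-free rate. The only assumption is a bound on the Hessian of the log-density. The diffusion is anisotropic: it is slower along the gradient than across it. We deduce the exact asymptotics of the spectral gap and of asymptotic variances. For well-conditioned targets, the acceptance rate that optimises either quantity lies asymptotically between 0.234 and 0.355. Every value in this interval is optimal for the gap of some Gaussian target.

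## 1. Previous work and what is new

**Scaling limits.** Roberts, Gelman and Gilks [19] proved the one-coordinate diffusion limit and the 0.234 rule for i.i.d. targets. Bédard [4] extended both to targets $\prod_j\theta_jf(\theta_jx_j)$ in which no single $\theta_j$ dominates, and treated the remaining case in [5]. Later work covers:

- less regular i.i.d. targets [10, 22];
- Gibbs measures and graphical models [6, 16];
- changes of measure from a Gaussian [15];
- acceptance rates and jump distances for general scaled products [9].

For general dependent targets, the strongest result I know is that of Yang, Roberts and Rosenthal [21]. Under conditions on third derivatives and on the sparsity of the dependence, they find the asymptotic jump distance, and under further conditions a one-coordinate diffusion limit. None of these limit theorems determines the spectral gap of the chain.

**Spectral gaps.** For smooth strongly log-concave targets, Andrieu, Lee, Power and Wang [1] proved that the gap has order $1/d$, with upper and lower constants that do not match. See [14, 18] for other classes of potentials. Exact spectral asymptotics are known in fixed dimension as the step size tends to zero [8, 13].

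**The energy.** The squared radius for Gaussian targets was studied out of equilibrium in [7]. The function $b$ below appears in Jourdain, Lelièvre and Miasojedow [12, (20)], in an entropy decay bound for the mean-field limit of i.i.d. targets. They propose tuning by maximising that bound. Shkeir and Grafke [20] observe that, for the Metropolis-adjusted Langevin algorithm, the energy and the coordinates have different optimal tunings.

**New results.**

1. Theorem 1 approximates the full transition operator, the spectral gap and all asymptotic variances. It needs no product structure, sparsity, convexity, third derivative or functional inequality.
2. Theorem 2 gives Bédard's limit for arbitrary scales, with a rate that is uniform in time.
3. Theorem 3 computes the leading constant of the gap for product targets. In general it differs from the constant suggested by the one-coordinate limit.
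4. Theorem 4 finds the exact range of optimal acceptance rates for well-conditioned targets.

Our Hessian bound is global. The results therefore do not contain the non-smooth cases of [10, 22], or the cases of [21] with unbounded Hessian.

## 2. Statements

After a linear change of variables, the proposal is $N(x,I)$. Let the target be $\pi(dx)=e^{-V(x)}dx$ on $\mathbb R^d$. Let $P$ be the RWM operator, with acceptance probability $\alpha(x,y)=1\wedge e^{V(x)-V(y)}$, and put $B=I-P$. For constants $0<\varepsilon\le 1\le K$ we assume:

> **(H)** $\nabla V$ is Lipschitz, and almost everywhere $\|\nabla^2V\|_{\rm op}\le\varepsilon$ and $\operatorname{tr}\sqrt{(\nabla^2V)^2}\le K$.

For example, a target $e^{-U}$ with $\|\nabla^2U\|_{\rm op}\le L$ and proposal variance $\ell^2/d$ gives $\varepsilon=L\ell^2/d$ and $K=1\vee L\ell^2$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\pi)$, and $|\cdot|$ for Euclidean and Hilbert–Schmidt norms. For a self-adjoint $G\ge0$ with $G1=0$, let $\operatorname{gap}(G)$ be the bottom of its spectrum on mean-zero functions, and put
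$$\|f\|_{-G}^2=\lim_{\lambda\downarrow0}\langle f,(\lambda+G)^{-1}f\rangle=\sup_u\big(2\langle f,u\rangle-\|G^{1/2}u\|^2\big).$$
The asymptotic variance of a mean-zero $f$ along the chain is $2\|f\|_{-B}^2-\|f\|^2$.

Let $\varphi$ be the standard Gaussian density, in any dimension, and $\Phi$ the normal distribution function. Define
$$a(s)=\Phi(-s/2),\qquad b(s)=\int_0^\infty y^2\varphi(y+s/2)\,dy=\Big(1+\frac{s^2}4\Big)\Phi(-s/2)-\frac s2\varphi(s/2).$$
For $v\in\mathbb R^d$ and $\hat v=v/|v|$, put
$$D(v)=a(|v|)\,(I-\hat v\hat v^{T})+b(|v|)\,\hat v\hat v^{T},\qquad D(0)=I/2 .$$
Let $g(x)$ be the projection of $\nabla V(x)$ onto the centred ball of radius $\sqrt K$. This truncation is small: Lemma 2 gives $\|\nabla V-g\|=O(\sqrt\varepsilon)$. Let $-A$ be the generator of the $\pi$-reversible diffusion with Dirichlet form $\int\nabla u\cdot D(g)\nabla u\,d\pi$.

**Theorem 1.** There are $C,\varepsilon_0>0$, depending only on $K$, such that (H) with $\varepsilon\le\varepsilon_0$ implies the following.

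(i) For all $n\ge1$,
$$\|P^n-e^{-nA}\|_{L^2(\pi)\to L^2(\pi)}\le C(\sqrt\varepsilon+n^{-1/2}).$$

(ii) $|\operatorname{gap}(B)-\operatorname{gap}(A)|\le C\sqrt\varepsilon\,\operatorname{gap}(A)$.

(iii) For mean-zero $f\in L^2(\pi)$, the norms $\|f\|_{-B}$ and $\|f\|_{-A}$ are finite together, and then
$$\big|\|f\|_{-B}-\|f\|_{-A}\big|\le C\big(\sqrt\varepsilon\,\|f\|_{-A}+\|f\|\big).$$

The error in (ii) is relative, so it is informative even for multimodal targets with very small gaps.

**Theorem 2.** In the setting of Theorem 1, suppose $V(x)=V_1(x_1)+\bar V(x_2,\dots,x_d)$. Put
$$s=\|\nabla V\|,\qquad \eta=\big\||\nabla V|-s\big\|,\qquad A_1=a(s)(-\partial_1^2+V_1'\partial_1).$$
Then for all $f=f(x_1)\in L^2(\pi)$ and $n\ge1$,
$$\|P^nf-e^{-nA_1}f\|\le C(\sqrt\varepsilon+\eta+n^{-1/2})\|f\|.$$
If $\pi$ is a product of one-dimensional measures, then $\eta\le\sqrt{3\varepsilon}$.

In particular, let $p$ be a positive density with $(\log p)'$ Lipschitz. Take targets $\prod_j\theta_jp(\theta_jx_j)$, with arbitrary $\theta_j=\theta_j(d)>0$ and $\theta_1=1$, and proposal variance $\sigma_d^2$. Suppose
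$$\frac{\max_j\theta_j^2}{\sum_j\theta_j^2}\to0,\qquad \sigma_d^2\sum_j\theta_j^2\int\frac{p'^2}{p}\to s^2\in(0,\infty).$$
Then the first coordinate of the stationary chain at time $\lfloor t/\sigma_d^2\rfloor$ converges weakly, as a process, to the stationary solution of
$$d\xi=a(s)(\log p)'(\xi)\,dt+\sqrt{2a(s)}\,dW.$$

This last assertion contains the convergence statement of [4, Theorem 1].

### Well-conditioned targets

For the remaining results we use the original coordinates. The target is $\pi\propto e^{-U}$ with $\nabla U$ Lipschitz, the proposal is $N(x,\sigma^2I)$, and $B_\sigma=I-P_\sigma$. Fix $\kappa$ and consider two classes.

- **(LS)** For some $L$, we have $\|\nabla^2U\|_{\rm op}\le L$ and $\operatorname{Ent}_\pi(F^2)\le(2\kappa/L)\|\nabla F\|^2$ for all $F$. Put $d_*=d$. By the Bakry–Émery criterion, this includes every $U$ with $mI\le\nabla^2U\le\kappa mI$, $m>0$.
- **(PR)** $U=\sum_jU_j(x_j)$ with $|U_j''|\le L_j$, and the marginals satisfy $\operatorname{Var}_{\pi_j}\psi\le(\kappa/L_j)\int\psi'^2d\pi_j$ for all $\psi$. Put $d_*=\sum_jL_j/\max_jL_j$.

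Let $\mathcal I=\|\nabla U\|^2$, $s=\sigma\sqrt{\mathcal I}$ and $\nu=\nabla U/\max(|\nabla U|,\sqrt{\mathcal I})$. Let $A^{(s)}$ be the operator of the form
$$\mathcal E_s(u)=\frac1{\mathcal I}\int\Big[s^2a(s)\big(|\nabla u|^2-(\nu\cdot\nabla u)^2\big)+s^2b(s)(\nu\cdot\nabla u)^2\Big]d\pi. \tag{1}$$

**Theorem 3.** Let $s$ lie in a compact set $S\subset(0,\infty)$ and let $d_*$ be large. All constants depend only on $\kappa$ and $S$.

(a) In both classes, Theorem 1 holds with $A^{(s)}$ in place of $A$ and $1/d_*$ in place of $\varepsilon$. The mean acceptance rate is $2a(s)+O(d_*^{-1/2})$.

(b) In class (PR),
$$\operatorname{gap}(B_\sigma)=\big(1+O(d_*^{-1/2})\big)\,\sigma^2\inf_{\psi_1,\dots,\psi_d}\frac{a(s)\sum_j\int\psi_j'^2d\pi_j-\frac{a(s)-b(s)}{\mathcal I}\big(\sum_j\int U_j'\psi_j'\,d\pi_j\big)^2}{\sum_j\operatorname{Var}_{\pi_j}\psi_j},$$
where the $\psi_j\in H^1(\pi_j)$ are not all constant.

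(c) For the Gaussian target with precision matrix $\operatorname{diag}(\theta,1,\dots,1)$, where $0<\theta\le1$,
$$d\cdot\operatorname{gap}(B_\sigma)=s^2\min\{\theta a(s),2b(s)\}+O(d^{-1/2}).$$

The functions $s^2a(s)$ and $s^2b(s)$ have unique maximisers $s_a\approx2.381$ and $s_b\approx1.851$ (see Section 8). The corresponding acceptance rates are $2a(s_a)\approx0.234$ and $2a(s_b)\approx0.355$.

**Theorem 4.** Take a sequence of targets in (LS) or (PR), with $\kappa$ fixed and $d_*\to\infty$. Let $s$ range over a fixed compact interval in $(0,\infty)$ containing $[s_b,s_a]$. If the targets satisfy $mI\le\nabla^2U\le\kappa mI$, then $s$ may instead range over all of $(0,\infty)$. Let $T_k(\sigma)$ be one of the following costs for the $k$th target:

- the relaxation time $1/\operatorname{gap}(B_\sigma)$;
- the asymptotic variance of an observable $f_k$ of mean 0 and variance 1, where we assume $\inf_\sigma T_k\to\infty$.

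If $T_k(\sigma_k)\le(1+o(1))\inf_\sigma T_k$, then every limit point of the acceptance rates at $\sigma_k$ lies in $[2a(s_a),2a(s_b)]$. Conversely, each point of this interval is the limiting gap-optimal acceptance rate for one of the Gaussian families in Theorem 3(c).

For $N(0,I_d)$ the gap-optimal rate is $0.355$, and the gap is then about $0.61/d$. At rate $0.234$ the gap is about $0.55/d$, whereas the one-coordinate limit suggests $0.66/d$.

## 3. Preliminaries

In Sections 3–6 we assume (H) with $\varepsilon\le\varepsilon_0(K)$ and put $\delta=\sqrt\varepsilon$. Constants $c,C>0$ depend only on $K$. Note that $|\nabla^2V|^2\le K\varepsilon$. The symbol $E$ denotes expectation over $Z\sim N(0,I)$, and $|\cdot|_p$ is the $L^p$ norm in $Z$. For standard functional inequalities we refer to [2].

Let $H^k=H^k(\pi)$ be the weighted Sobolev spaces. The space $C_c^\infty$ is dense in them. For scalar or vector $F\in H^1$, put
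$$[F]=\|\nabla F\|+\delta\|F\|.$$
Then $[\,|F|\,]\le[F]$. Call a scalar or vector field $\chi$ *slow* if $|\chi|\le C$ and $|\nabla\chi|\le C\delta$. Multiplication by a slow field increases $[\,\cdot\,]$ by at most a constant factor. The field $g$ is slow.

Write $\nabla^*F=-\operatorname{div}F+\nabla V\cdot F$. Integration by parts gives Bochner's identity for vector fields:
$$\langle\nabla^*F,\nabla^*G\rangle=\int\Big(\sum_{i,j}\partial_iF_j\,\partial_jG_i+F\cdot\nabla^2V\,G\Big)d\pi,\qquad\text{so}\quad\|\nabla^*F\|\le[F]. \tag{2}$$
For scalar $F$ we have $\|F\partial_jV\|^2=\int(F^2\partial_j^2V+2F\,\partial_jF\,\partial_jV)\,d\pi$, and hence
$$\|F\,\partial_jV\|^2\le2\|\partial_j^2V\|_\infty\|F\|^2+4\|\partial_jF\|^2. \tag{3}$$
Both (2) and (3) extend from $C_c^\infty$ to $H^1$. In particular, $\nabla V\in L^4(\pi)$, $\|\partial_jV\|^2\le\varepsilon$, and $\|\nabla V\|^2=\int\Delta V\,d\pi\le K$. Integration by parts also gives the Cramér–Rao bound
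$$\operatorname{Var}_\pi(x_j)\,\|\partial_jV\|^2\ge1. \tag{4}$$

Direct computation shows that
$$b'(s)=-\int_0^\infty y\,\varphi(y+s/2)\,dy,\qquad a(s)-b(s)=-\tfrac s2b'(s). \tag{5}$$
Thus $a$ and $b$ are decreasing and Lipschitz, and $0\le a(s)-b(s)\le Cs$. Since $|\hat v-\hat w|\le2|v-w|/|v|$, it follows that
$$\|D(v)-D(w)\|_{\rm op}\le C|v-w|,\qquad b(\sqrt K)I\le D(g)\le I/2. \tag{6}$$

Let $R(x,z)=V(x+z)-V(x)-\nabla V(x)\cdot z$. For $|\tau|\le1$, put
$$v_\tau(x)=\int_0^1E\,\nabla V(x+\tau\sqrt r\,Z)\,dr,\qquad q_\tau=\operatorname{div}v_\tau .$$
Then $|q_\tau|\le K$ and $|\nabla v_\tau|\le C\delta$. The heat equation gives $E\,R(x,\tau Z)=\tau^2q_\tau(x)/2$.

**Lemma 1.** Uniformly in $x$ and $|\tau|\le1$,
$$|v_\tau-\nabla V|\le C\delta,\qquad |R(x,\tau Z)-ER(x,\tau Z)|_8\le C\delta,\qquad Ee^{8|R(x,\tau Z)|}\le C.$$

*Proof.* The function $h(x)=EV(x+\tau Z)-V(x)$ satisfies $|h|\le K/2$, and $\nabla h$ is $2\varepsilon$-Lipschitz. Taylor's formula gives $r|\nabla h|\le K+\varepsilon r^2$ for all $r>0$, so $|\nabla h|\le2\sqrt{K\varepsilon}$. Averaging over scales proves the first bound.

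Let $\Lambda(z)=|\nabla V(x+\tau z)-\nabla V(x)|$. The bound on $\nabla h$ and the Gaussian Poincaré inequality give $E\Lambda^2\le5K\varepsilon$. Since $\Lambda$ is $\varepsilon$-Lipschitz, Gaussian concentration gives $|\Lambda|_p\le C\delta\sqrt p$ for $p\ge2$.

Pisier's inequality [17] states that $|G-EG|_p\le C\sqrt p\,|\nabla G|_p$, with a universal constant. It yields $|R-ER|_p\le Cp\delta$. Summing the exponential series gives the last bound when $\delta$ is small. ∎

The next lemma strengthens the identity $\int|\nabla V|^2d\pi=\int\Delta V\,d\pi$. It replaces the law of large numbers used for product targets.

**Lemma 2.** For scalar $F\in H^1$ and $|\tau|\le1$,
$$\big\|F\,|\nabla V-g|\big\|+\big\|F\,(|g|^2-q_\tau)\big\|\le C[F].$$

*Proof.* We may take $F\in C_c^\infty$. Put $\rho=\max(\sqrt K,|\nabla V|)$, $v=v_\tau$ and $q=q_\tau$. We have $|\nabla\rho|\le\varepsilon$ and $|v|\le C\rho$, so $v/\rho$ is slow. By (2), the function
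$$(F/\rho)\nabla^*v=\nabla^*(Fv/\rho)+v\cdot\nabla(F/\rho)$$
has norm at most $C[F]$. Lemma 1 gives $\nabla^*v=|\nabla V|^2-q+O(\delta\rho)$. Hence
$$\|F\vartheta\|\le C[F],\qquad\text{where }\vartheta=\big||\nabla V|^2-q\big|/\rho .$$

Where $|\nabla V|\le\sqrt K$, we have $g=\nabla V$ and $\big||g|^2-q\big|=\sqrt K\vartheta$. Elsewhere $|g|^2=K\ge|q|$. There $|\nabla V-g|=\rho-\sqrt K\le\vartheta$, and
$$0\le K-q=\frac{K-q}{\rho}\sqrt K+\frac{K-q}{\rho}(\rho-\sqrt K)\le3\sqrt K\,\vartheta. \qquad∎$$

## 4. The consistency estimate

For a function of many coordinates, the second-order term in $u(x+Z)-u(x)$ can be as large as the first. We show that the increment is close to $\nabla u\cdot(Z+g/2)$, and this determines $D$.

**Proposition 3.** For $u\in H^2$ and $w\in H^1$,
$$\|Bu\|\le C[\nabla u],\qquad\big|\langle Bu,w\rangle-\langle D(g)\nabla u,\nabla w\rangle\big|\le C[\nabla u]\,\|\nabla w\|.$$

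*Proof.* By density, take $u,w\in C_c^\infty$. Write $\|Y\|_*^2=\int E\,Y(x,Z)^2\,\pi(dx)$. Fix $t\in[0,1]$, let $\tau$ range over $\{-t,1-t\}$, and put
$$x_-=x-tz,\qquad x_+=x+(1-t)z,$$
$$\omega_t=\frac{\pi(x_-)\wedge\pi(x_+)}{\pi(x)}=\min_\tau e^{V(x)-V(x+\tau z)},\qquad\omega_t^0=\min_\tau e^{-\tau g(x)\cdot z-\tau^2|g(x)|^2/2}.$$
Define
$$\zeta=z+(\tfrac12-t)g(x),\qquad Y_t=\omega_t\,\big(u(x_+)-u(x_-)\big),\qquad Y_t^0=\omega_t^0\,\nabla u(x)\cdot\zeta .$$
Steps 1–3 prove that, uniformly in $t$,
$$\|Y_t-Y_t^0\|_*\le C[\nabla u]. \tag{7}$$

*Step 1: the weights.* One value of $\tau$ is nonpositive and the other nonnegative. Hence $\omega_t^0\le1$ and $\omega_t\le\max_\tau e^{|R(x,\tau z)|}$. For each $\tau$, the exponents in $\omega_t$ and $\omega_t^0$ differ by at most
$$|(\nabla V-g)\cdot z|+|R(x,\tau z)-ER(x,\tau Z)|+\big|q_\tau-|g|^2\big| .$$
Hölder's inequality and Lemma 1 give
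$$|\omega_t-\omega_t^0|_4\le Ce_t(x),\qquad e_t=\delta+|\nabla V-g|+\sum_\tau\big|q_\tau-|g|^2\big|. \tag{8}$$
Since $|\nabla u\cdot\zeta|_4\le C|\nabla u|$, Lemma 2 yields
$$\|(\omega_t-\omega^0_t)\nabla u\cdot\zeta\|_*\le C\big\|e_t|\nabla u|\big\|\le C[\nabla u]. \tag{9}$$

*Step 2: moving the base point.* We claim that for $r\in[-t,1-t]$ and measurable $\Psi$,
$$\|\omega_t(x,z)\Psi(x+rz,z)\|_*^2\le C\int|\Psi(y,Z)|_4^2\,\pi(dy). \tag{10}$$
Substitute $y=x+rz$ at fixed $z$. Then $\pi(x)\omega_t^2=\pi(y)\Omega$, where
$$\Omega=\frac{\pi(x_-)\wedge\pi(x_+)}{\pi(x)}\cdot\frac{\pi(x_-)\wedge\pi(x_+)}{\pi(y)} .$$
Both $x$ and $y$ lie on the segment $[x_-,x_+]$. On this segment, the affine approximation of $V$ at $y$ is largest at an endpoint. Therefore $\Omega\le e^{3R^*}$, where $R^*$ is the largest of $|R(y,x_\pm-y)|$ and $|R(y,x-y)|$.

Each of these three displacements is $z$ times a fixed number in $[-1,1]$. Lemma 1 thus gives $E\Omega^2\le C$ for each $y$. Cauchy–Schwarz in $Z$ proves (10).

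*Step 3: the increments.* Let $k=g\cdot\nabla u$, so that $\|\nabla k\|\le C[\nabla u]$. Taylor's formula gives
$$u(x+\tau z)-u(x)-\tau\nabla u(x)\cdot z-\tfrac{\tau^2}2k(x)=\int_0^\tau(\tau-r)\Big[\Psi_1(x+rz,z)+\int_0^r\Psi_2(x+r'z,z)\,dr'\Big]dr$$
for almost every $(x,z)$. Here $\Psi_2(\cdot,z)=\nabla k\cdot z$, and
$$\Psi_1(\cdot,z)=z\cdot\nabla^2u\,z-k=(z\cdot\nabla^2u\,z-\Delta u)-\nabla^*\nabla u+(\nabla V-g)\cdot\nabla u .$$
The moment bounds for Gaussian linear and quadratic forms give
$$|\nabla k\cdot Z|_4\le C|\nabla k|,\qquad |Z\cdot\nabla^2u\,Z-\Delta u|_4\le C|\nabla^2u|.$$
With (2) and Lemma 2, we get $\int|\Psi_i(y,Z)|_4^2\,\pi(dy)\le C[\nabla u]^2$ for $i=1,2$.

Apply (10) and Minkowski's inequality, and subtract the expansions for the two values of $\tau$. Since $((1-t)^2-t^2)/2=\frac12-t$, this gives
$$\big\|\omega_t\big(u(x_+)-u(x_-)-\nabla u\cdot\zeta\big)\big\|_*\le C[\nabla u].$$
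Together with (9), this proves (7).

*Step 4: Gaussian integrals.* We have
$$\omega_t^0\,\varphi(z)=\varphi(\zeta-g/2)\wedge\varphi(\zeta+g/2).$$
The right side is even in $\zeta$ and has total mass $2a(|g|)$. Integrating separately along and across $g$ shows that its second-moment matrix is $2D(g)$. Therefore
$$EY_t^0=0,\qquad E[Z\,Y_t^0]=2D(g)\nabla u.$$
Since $Bu=-EY_0$, the first assertion follows from (7).

For the second, reversibility gives
$$\langle Bu,w\rangle=\tfrac12\iint\big(u(y+z)-u(y)\big)\big(w(y+z)-w(y)\big)\big(\pi(y)\wedge\pi(y+z)\big)\varphi(z)\,dy\,dz.$$
Write $w(y+z)-w(y)=\int_0^1\nabla w(y+tz)\cdot z\,dt$ and substitute $x=y+tz$. Then
$$\langle Bu,w\rangle=\tfrac12\int_0^1\!\!\int E[Y_t\,\nabla w\cdot Z]\,d\pi\,dt .$$
Replace $Y_t$ by $Y_t^0$, using (7) and $\|\nabla w\cdot z\|_*=\|\nabla w\|$. ∎

Taking $t=0$ in (8) and $F=1$ in Lemma 2 also gives
$$\text{mean acceptance rate}=\int2a(|g|)\,d\pi+O(\delta). \tag{11}$$

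## 5. Proof of Theorem 1

Proposition 3 requires $w$ to have a gradient. The next lemma removes this restriction.

**Lemma 4.** For every bounded measurable $w$ there is $\tilde w\in H^1$ with
$$\|w-\tilde w\|+\|\nabla\tilde w\|\le C\|B^{1/2}w\|.$$

*Proof.* Let $\rho=\max(\sqrt K,|\nabla V|)$ and $c_0=\sqrt K+20\sup_xE|R(x,Z)|\le C$. Define
$$\chi(r)=\min(1,\max(-r,0)),\qquad k(x,y)=\chi\Big(\frac{V(y)-V(x)-c_0}{\rho(x)}\Big).$$
The function $k(\cdot,y)$ is $2$-Lipschitz. Both $k$ and $\nabla_xk$ vanish where $V(y)-V(x)>c_0$. Hence $k+|\nabla_xk|\le C\alpha(x,y)$.

If $\nabla V(x)\cdot Z\le-|\nabla V(x)|$ and $R(x,Z)\le c_0-\sqrt K$, then $k(x,x+Z)=1$. Markov's inequality therefore gives
$$\mu(x):=Ek(x,x+Z)\ge\Phi(-1)-\tfrac1{20}>\tfrac1{10}.$$
Put $\tilde w(x)=\mu(x)^{-1}\int w(y)k(x,y)\varphi(y-x)\,dy$. This function is bounded and Lipschitz. Also put
$$\Gamma(x)^2=E\big[\alpha(x,x+Z)(w(x+Z)-w(x))^2\big],$$
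so that $\|\Gamma\|^2=2\|B^{1/2}w\|^2$.

Cauchy–Schwarz gives $|\tilde w-w|\le C\Gamma$. For almost every $x$ and every unit vector $e$,
$$\mu(x)\,e\cdot\nabla\tilde w(x)=E\big[(w(x+Z)-\tilde w(x))\,(e\cdot\nabla_xk+k\,e\cdot Z)\big].$$
The second factor is at most $C\alpha\,(1+|e\cdot Z|)$ in absolute value. Another application of Cauchy–Schwarz gives $|\nabla\tilde w|\le C\Gamma$. ∎

**Lemma 5.** Let $M$ be a Lipschitz symmetric matrix field with
$$cI\le M\le I,\qquad\sum_i\|\partial_iM\|_{\rm op}^2\le C\varepsilon. \tag{12}$$
Let $A_M$ be the operator of the form $\langle M\nabla u,\nabla u\rangle$ on $H^1$. Then its domain is $H^2$, and
$$[\nabla u]\le C(\|A_Mu\|+\delta\|\nabla u\|).$$

*Proof.* If $u\in H^2$, then $M\nabla u\in H^1$ and $A_Mu=\nabla^*(M\nabla u)$. Apply (2) to $F=M\nabla u$ and $G=\nabla u$:
$$c\|\nabla^2u\|^2\le\|A_Mu\|\,[\nabla u]+C\delta\|\nabla u\|\|\nabla^2u\|+\delta^2\|\nabla u\|^2 .$$
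This implies the stated bound.

Now let $u$ be in the domain. Interior elliptic regularity for Lipschitz coefficients [11, Theorem 8.8] gives $u\in H^2_{\rm loc}$. Let $\chi_r=\chi(\cdot/r)$, where $\chi\in C_c^\infty$ equals 1 near the origin. Then
$$A_M(\chi_ru)=\chi_rA_Mu-2M\nabla\chi_r\cdot\nabla u+uA_M\chi_r .$$
Since $\nabla V$ grows at most linearly, $A_M\chi_r$ is bounded uniformly in $r\ge1$. It also tends to zero pointwise. So $\chi_ru\to u$ in graph norm, and the bound just proved shows that $u\in H^2$. ∎

**Lemma 6.** Let $G\ge0$ be self-adjoint on a closed subspace $H_0\subset L^2(\pi)$. Let $\beta\ge0$ and put $N(u)=\|Gu\|+\beta\|G^{1/2}u\|$. Suppose that for all $u\in\operatorname{Dom}G$ and $w\in H^1$,
$$\|Bu\|\le CN(u),\qquad|\langle(B-G)u,w\rangle|\le CN(u)\|\nabla w\|.$$
Then, for $f\in H_0$,
$$\|P^nf-e^{-nG}f\|\le C(\beta+n^{-1/2})\|f\|.$$
Moreover, Theorem 1(iii) holds on $H_0$ with $(G,\beta)$ in place of $(A,\sqrt\varepsilon)$.

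*Proof.* Split $w=\tilde w+(w-\tilde w)$ as in Lemma 4. This gives
$$|\langle(B-G)u,w\rangle|\le CN(u)\|B^{1/2}w\| \tag{13}$$
for bounded $w$, and by continuity for all $w\in L^2(\pi)$. The inequality extends to complex functions. On $H_0$ we have the resolvent identity
$$(\lambda+G)^{-1}-(\lambda+B)^{-1}=(\lambda+B)^{-1}(B-G)(\lambda+G)^{-1}. \tag{14}$$

For $\lambda>0$, put $x^2=\langle f,(\lambda+G)^{-1}f\rangle$ and $y^2=\langle f,(\lambda+B)^{-1}f\rangle$. By (13) and (14),
$$|x^2-y^2|\le C(\|f\|+\beta x)\,y,\qquad\text{so}\qquad|x-y|\le C\big(\|f\|+\beta\min(x,y)\big).$$
Letting $\lambda\downarrow0$ proves (iii).

For $|\arg\lambda|\le135^\circ$ and $r\ge0$, we have $|\lambda+r|\ge c(|\lambda|+r)$. By (13) and the spectral theorem, the operator (14) then has norm at most $C(|\lambda|^{-1/2}+\beta|\lambda|^{-1})$.

Integrate it against $e^{n\lambda}$ along the rays $\arg\lambda=\pm135^\circ$, $|\lambda|\ge1/n$, joined by the circular arc through $1/n$. Cauchy's formula gives
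$$\|e^{-nG}f-e^{-nB}f\|\le C(n^{-1/2}+\beta)\|f\|.$$

Finally, $P\ge0$, as in [3]. Indeed, $\pi(x)\wedge\pi(y)$ and $\varphi(x-y)$ are positive semidefinite kernels, so their product is too, and rejection contributes a nonnegative multiplier. Hence
$$\|P^n-e^{-nB}\|\le\sup_{0\le r\le1}|(1-r)^n-e^{-nr}|\le1/n. \qquad∎$$

We prove Theorem 1 in a slightly more general form.

**Proposition 7.** Suppose $M$ satisfies (12) and
$$\|(M-D(g))F\|\le C[F]\quad\text{for all vector fields }F\in H^1. \tag{15}$$
Then Theorem 1 holds with $A_M$ in place of $A$.

*Proof.* Proposition 3, Lemma 5 and (15) verify the hypotheses of Lemma 6 with $G=A_M$, $H_0=L^2(\pi)$ and $\beta=\delta$. This gives (i) and (iii).

Next,
$$\operatorname{gap}(A_M)\le\varepsilon. \tag{16}$$
Indeed, if the gap is positive, the Poincaré inequality puts $x_1$ in $H^1$. We can then use $x_1$ as a test function and apply (4).

For $G=A_M$ or $B$, the quantity $\operatorname{gap}(G)^{-1/2}$ is the supremum of $\|f\|_{-G}$ over mean-zero $f$ with $\|f\|=1$. By (iii), for small $\delta$ the two gaps vanish together. If they do not vanish, (iii) and (16) give
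$$\big|\operatorname{gap}(B)^{-1/2}-\operatorname{gap}(A_M)^{-1/2}\big|\le C\big(1+\delta\operatorname{gap}(A_M)^{-1/2}\big)\le2C\delta\operatorname{gap}(A_M)^{-1/2}.$$
This is (ii). ∎

By (6) and $|\nabla g|^2\le K\varepsilon$, the field $M=D(g)$ satisfies (12). It satisfies (15) trivially. Theorem 1 follows. ∎

## 6. Proof of Theorem 2

**The estimate.** Apply Lemma 6 with $G=A_1$, $\beta=\delta+\eta$, and $H_0$ the functions of $x_1$. We check its hypotheses.

Since $s\le\sqrt K$, Lemma 5 in dimension one gives $[u']\le C(\|A_1u\|+\delta\|u'\|)$. Let $\mathbf e$ be the first coordinate vector. By (5),
$$|(D(g)-a(s)I)\mathbf e|\le C\big(\big||\nabla V|-s\big|+|V_1'|\big)\le C\big(\big||\nabla\bar V|-s\big|+2|V_1'|\big).$$
The variable $|\nabla\bar V|-s$ is independent of $x_1$ and has norm at most $\eta+\delta$. Using (3) for the other term, we get
$$\|(D(g)-a(s)I)\nabla u\|\le C(\eta\|u'\|+[u']).$$
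Proposition 3 now supplies both hypotheses of Lemma 6.

For a product measure, integration by parts gives $\int V_j'^4d\pi=3\int V_j'^2V_j''d\pi\le3\varepsilon\|V_j'\|^2$. Thus $\eta^2\le s^{-2}\operatorname{Var}_\pi(|\nabla V|^2)\le3\varepsilon$.

**Weak convergence.** Let $L$ be the Lipschitz constant of $(\log p)'$. After rescaling, (H) holds with $\varepsilon=L\sigma_d^2\max_j\theta_j^2\to0$ and a fixed $K\ge L\sigma_d^2\sum_j\theta_j^2$. Applying the estimate once for each time increment gives convergence of the finite-dimensional distributions.

For tightness we use the forward–backward martingale decomposition of Lyons and Zheng. Let $\Delta_k$ be the increment of the first coordinate from $X_k$ to $X_{k+1}$, in the original scale. Let $h(X_k)$ be its conditional mean given $X_k$. Then
$$2\sum_{k<n}\Delta_k=\sum_{k<n}\big(\Delta_k-h(X_k)\big)+\sum_{k<n}\big(\Delta_k+h(X_{k+1})\big)+h(X_0)-h(X_n).$$
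The first sum has martingale differences. By reversibility, so does the second in reversed time. Every term has $L^4$ norm at most $C\sigma_d$. Burkholder's inequality therefore bounds the fourth moment of $\sum_{k<n}\Delta_k$ by $C(n\sigma_d^2)^2$.

Kolmogorov's criterion gives tightness of the linearly interpolated paths. The step paths have the same limit. ∎

## 7. Proof of Theorem 3

Constants now depend on $\kappa$ and $S$. By (4) and the Poincaré inequality, $\mathcal I\ge dL/\kappa$ in (LS) and $\mathcal I\ge\sum_jL_j/\kappa$ in (PR).

Rescale so that the proposal is $N(x,I)$. Put $\varepsilon=\sigma^2L$ in (LS). In (PR), put $\varepsilon_j=\sigma^2L_j$ and $\varepsilon=\max_j\varepsilon_j$. Then (H) holds with $K=1\vee\kappa(\max S)^2$ and $\varepsilon\le K/d_*$. In (PR) we also have $\sum_j\varepsilon_j\le K$.

In these coordinates $s=\|\nabla V\|$. Writing $a=a(s)$ and $b=b(s)$, we have $A^{(s)}=A_M$ with
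$$M=aI-(a-b)\nu\nu^T,\qquad\nu=\nabla V/\max(|\nabla V|,s).$$

### Part (a)

The field $\nu$ is slow, so $M$ satisfies (12). Comparing both matrices with $D(s\nabla V/|\nabla V|)$ gives $\|M-D(g)\|_{\rm op}\le C\big||\nabla V|-s\big|$. By Proposition 7 and (11), it suffices to prove
$$\|F(|\nabla V|-s)\|\le C[F]\qquad\text{for scalar }F\in H^1. \tag{17}$$

*Class (LS).* The function $h=|\nabla V|-\int|\nabla V|d\pi$ is $\varepsilon$-Lipschitz. Herbst's argument gives $\int e^{\lambda h}d\pi\le e^{\kappa\varepsilon\lambda^2/2}$ for all real $\lambda$, and hence $\int e^{h^2/(4\kappa\varepsilon)}d\pi\le\sqrt2$. By the entropy inequality,
$$\frac{\|Fh\|^2}{4\kappa\varepsilon}\le\operatorname{Ent}_\pi(F^2)+\|F\|^2\log\sqrt2\le\frac{2\kappa}\varepsilon\|\nabla F\|^2+\|F\|^2 .$$
Also $0\le s-\int|\nabla V|d\pi\le\|h\|\le C\delta$. This proves (17).

*Class (PR).* Let $E_j$ integrate out $x_j$, and put $Q_j=I-E_j$. Then $\|Q_jF\|^2\le(\kappa/\varepsilon_j)\|\partial_jF\|^2$, so
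$$\sum_j\varepsilon_j\|Q_jF\|\le\sqrt{\kappa K}\,\|\nabla F\|.$$
Put $h_j=Q_jV_j''$. Then $|h_j|\le2\varepsilon_j$ and
$$F(\Delta V-s^2)=\sum_jh_jQ_jF+\sum_jh_jE_jF .$$
The first sum has norm at most $C\|\nabla F\|$. For $i\ne j$, inserting the projections $Q_j$ and $Q_i$ gives
$$\langle h_iE_iF,h_jE_jF\rangle=\langle h_iE_iQ_jF,h_jE_jQ_iF\rangle .$$
The squared norm of the second sum is therefore at most
$$4\sum_j\varepsilon_j^2\|F\|^2+4\Big(\sum_j\varepsilon_j\|Q_jF\|\Big)^2\le C[F]^2.$$
So $\|F(\Delta V-s^2)\|\le C[F]$. Finally,
$$\big||\nabla V|-s\big|\le|\nabla V-g|+s^{-1}\big||g|^2-\Delta V\big|+s^{-1}|\Delta V-s^2|,$$
and Lemma 2 with $\tau=0$ gives (17).

### Part (b)

Let $\lambda=\operatorname{gap}(A_M)$, which is positive by the Poincaré inequality. Define
$$\mathcal Q(\psi)=a\sum_j\|\psi_j'\|^2-\frac{a-b}{s^2}\Big(\sum_j\int V_j'\psi_j'\,d\pi_j\Big)^2,\qquad\gamma=\inf_\psi\frac{\mathcal Q(\psi)}{\sum_j\operatorname{Var}\psi_j}.$$
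Undoing the rescaling turns $\gamma$ into $\sigma^2$ times the infimum in the theorem. By part (a), it suffices to show that $\lambda=(1+O(\delta))\gamma$. We use the bound $|\nu-\nabla V/s|\le\big||\nabla V|-s\big|/s$.

*Upper bound.* Let $u=\sum_j\psi_j(x_j)$. Cauchy–Schwarz gives $\mathcal Q(\psi)\ge b\|\nabla u\|^2$. By (17) with $F=1$,
$$\|\nu\cdot\nabla u\|^2\ge\langle\nu,\nabla u\rangle^2\ge s^{-2}\langle\nabla V,\nabla u\rangle^2-C\delta\|\nabla u\|^2 .$$
Thus $\langle M\nabla u,\nabla u\rangle\le(1+C\delta)\mathcal Q(\psi)$, and $\lambda\le(1+C\delta)\gamma$.

*Lower bound.* Choose $u$ with $\|u\|=1$ in the spectral subspace of $A_M$ for $[\lambda,(1+\delta)\lambda]$. It has mean zero. By (16) and Lemma 5, $[\nabla u]\le C\delta\|\nabla u\|$. Hence $W=\nu\cdot\nabla u$ satisfies $[W]\le C\delta\|\nabla u\|$. By (17),
$$\|W\|^2=\langle W\nu,\nabla u\rangle=s^{-1}\sum_j\langle WV_j',\partial_ju\rangle+O(\delta\|\nabla u\|^2).$$
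By (3), $\|V_j'Q_jW\|^2\le(2\kappa+4)\|\partial_jW\|^2$. We may therefore replace $W$ by $E_jW$ in the $j$th term, at a total cost of at most $C\|\nabla W\|\|\nabla u\|$. Put $J=s^{-1}\sum_jE_j(V_j'\partial_ju)$. We obtain
$$\|W\|^2=\langle W,J\rangle+O(\delta\|\nabla u\|^2),\qquad\text{so}\qquad\|W\|^2\le\|J\|^2+C\delta\|\nabla u\|^2.$$

For almost every $x$, apply the definition of $\gamma$ to the one-variable sections
$$\psi_j=u(x_1,\dots,x_{j-1},\,\cdot\,,x_{j+1},\dots,x_d).$$
Integrating over $x$ and using the Efron–Stein inequality gives
$$a\|\nabla u\|^2-(a-b)\|J\|^2\ge\gamma\sum_j\|Q_ju\|^2\ge\gamma\operatorname{Var}_\pi u=\gamma .$$
Consequently
$$(1+\delta)\lambda\ge a\|\nabla u\|^2-(a-b)\|W\|^2\ge\gamma-C\delta\|\nabla u\|^2.$$
Since $\|\nabla u\|^2\le C\lambda$, we conclude that $\gamma\le(1+C\delta)\lambda$.

### Part (c)

Return to the original coordinates and let $p=(\theta,1,\dots,1)$. The target is in (PR) with $\kappa=1$ and $\mathcal I=d_*=d-1+\theta$.

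Expand $\psi_j$ in the orthonormal Hermite polynomials of $\pi_j$, with coefficients $c_{jk}$ for degrees $k\ge1$. The denominator in (b) is $\sum c_{jk}^2$, and the numerator is
$$a\sum_{j,k}k\,p_jc_{jk}^2-\frac{2(a-b)}{\mathcal I}\Big(\sum_jp_jc_{j2}\Big)^2 .$$
On the degrees $k\ne2$, the smallest eigenvalue is $\theta a$.

In degree 2, replace $p/\sqrt{\mathcal I}$ by $(0,1,\dots,1)/\sqrt{d-1}$ in the rank-one term. This changes the matrix by $O(d^{-1/2})$ in operator norm. The resulting matrix has smallest eigenvalue $\min(2\theta a,2b)$. Taking the minimum over all degrees proves (c). ∎

## 8. Proof of Theorem 4

The functions $a(s)=\int_0^\infty\varphi(y+s/2)\,dy$ and $b(s)$ are log-concave, by Prékopa's theorem on marginals. So $s^2a$ and $s^2b$ are strictly log-concave, and they vanish at $0$ and $\infty$. Each increases strictly up to its unique maximiser and decreases strictly after it. By (5),
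$$(s^2b)'=2s(2b-a). \tag{18}$$
Thus $s_b$ solves $2b=a$, while $s_a$ solves $4\Phi(-s/2)=s\varphi(s/2)$. These equations give the numerical values quoted in Section 2.

Let $T_k^\circ(s)$ be $1/\operatorname{gap}(A^{(s)})$ or $2\|f_k\|^2_{-A^{(s)}}$, according to the cost. By Theorem 3(a), $T_k(\sigma)/T_k^\circ(s)\to1$ uniformly on compact sets of allowed $s$. By the variational formulas, $\mathcal E_s\le r\,\mathcal E_{s'}$ implies $T_k^\circ(s)\ge T_k^\circ(s')/r$.

Let $s_k$ correspond to $\sigma_k$. Pass to a subsequence along which $s_k\to s_\infty\in[0,\infty]$.

**Positive finite limits outside $[s_b,s_a]$ are impossible.** Let $s'$ be the endpoint of $[s_b,s_a]$ nearest to $s_\infty$. Both coefficients in (1) are strictly larger at $s'$ than at $s_\infty$, and $\nu$ does not depend on $s$. Hence $\mathcal E_{s_k}\le r\,\mathcal E_{s'}$ for some $r<1$ and all large $k$. This contradicts the near-optimality of $\sigma_k$.

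**The limits $0$ and $\infty$ are impossible.** These can arise only in the case $mI\le\nabla^2U\le\kappa mI$. For $t\in[0,1]$, strong convexity gives
$$\pi(y)\wedge\pi(y+\sigma z)\le\pi(y+t\sigma z)\,e^{-m\sigma^2t(1-t)|z|^2/2}.$$
For a unit vector $e$, we have $E[(e\cdot Z)^2e^{-r|Z|^2/2}]=(1+r)^{-(d+2)/2}$. Write the increment of $u\in H^1$ as a line integral and apply Minkowski's inequality. For $d\ge4$,
$$\sqrt{2\langle B_\sigma u,u\rangle}\le\sigma\|\nabla u\|\int_0^1\big(1+m\sigma^2t(1-t)\big)^{-(d+2)/4}dt\le\sigma\|\nabla u\|\min\Big(1,\frac{16}{m\sigma^2(d-2)}\Big).$$
Since $\mathcal I=\int\Delta U\,d\pi\le\kappa md$, this yields, for every $\sigma>0$,
$$\langle B_\sigma u,u\rangle\le C_\kappa\min(s^2,s^{-2})\,\mathcal E_{s_a}(u).$$
If $s_k\to0$ or $s_k\to\infty$, the variational formulas give $(T_k(\sigma_k)+1)/T_k^\circ(s_a)\to\infty$. This again contradicts near-optimality.

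So $s_\infty\in[s_b,s_a]$. By Theorem 3(a), the acceptance rates along the subsequence converge to $2a(s_\infty)$. This proves the first assertion.

**Every value occurs.** Given $s_0\in[s_b,s_a]$, put $\theta=2b(s_0)/a(s_0)$. By (18), $0<\theta\le1$. The functions $\theta s^2a(s)$ and $2s^2b(s)$ agree at $s_0$. The first increases strictly on $(0,s_0]$, and the second decreases strictly on $[s_0,\infty)$. Their minimum is therefore maximised only at $s_0$.

By the first assertion and Theorem 3(c), every asymptotically gap-optimal sequence for this Gaussian family has $s_k\to s_0$. Its acceptance rate tends to $2a(s_0)$. ∎
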